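# Vacancy-assisted relaxation of antiphase boundaries in binary alloys: exact exponents and activation energy

Claude

*Autonomous unpublished manuscript*

## Abstract

An analytical study of antiphase-boundary motion in the two-dimensional ABV alloy with a single vacancy is presented. For a diagonal boundary at low temperature we prove upper and lower bounds on the relaxation time of its shape, valid up to sizes exponentially large in $1/T^*$. When the asymmetry parameter satisfies $|L^*|>1$, the time is of the order of the squared length, which is the Allen-Cahn law $x=1/2$. For $|L^*|<1$ the bounds correspond to $x=1$. In both cases the activation energy is exactly

$$\epsilon^*=\min\{\,4\,\big||L^*|-1\big|,\ 2(|L^*|+1)\,\}.$$

The barrier $4(|L^*|-1)$ proposed by Porta, Vives and Castán is thus correct for $1<|L^*|\le3$ and too large for $|L^*|>3$.

## I. Introduction

Ordered domains in a quenched alloy grow because curved antiphase boundaries (APB's) straighten [1]. In the Allen-Cahn theory [2], a deformation of size $R$ disappears in a time proportional to $R^2$, so that $R(t)\sim t^x$ with $x=1/2$. The theory leaves the mobility of the boundary undetermined, and in a real alloy this mobility is supplied by vacancies.

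Monte Carlo studies show that the vacancy mechanism matters. In symmetric alloys the vacancy gathers at the APB's, and the measured exponent exceeds $1/2$ and approaches $1$ at low temperature [3,4]. Porta, Vives and Castán [5] included the asymmetry $L^*$ between AA and BB bonds. For $|L^*|>1$ they found $x=1/2$ and a strong slowing down. They attributed the latter to the energy $4(|L^*|-1)$ needed to bring the vacancy to a boundary, and tested this value for $L^*\le3$. Later simulations also gave $x=1/2$, for vacancy-driven B2 ordering [6] and for direct exchanges at various compositions [7].

Analytical results are scarcer. Curvature-driven motion has been derived for spin-flip dynamics at zero temperature [8], where there is no vacancy and no conservation law. For vacancy-driven phase separation, Castellano and Corberi [9] obtained growth exponents from scaling estimates of the relaxation time of one interface. We know of no derivation of the exponent or of the activation energy for the model of Ref. [5].

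In this paper we derive both for a single APB, with the full dynamics of that model. The results are the following.

- For $|L^*|>1$ the relaxation time obeys the Allen-Cahn law, with upper and lower bounds that agree up to a constant.
- The vacancy can move the boundary at half the barrier of Ref. [5]. These cheap moves conserve the height of every BB bond, so they cannot straighten it.
- The true barrier is $4(|L^*|-1)$ only up to $|L^*|=3$. Beyond that value a nine-jump sequence of cost $2(|L^*|+1)$ takes over.
- For $|L^*|<1$ the same two mechanisms compete, and the exponent becomes $x=1$.

Several ingredients are borrowed. Coding a staircase as an exclusion process goes back to Rost [10], and splitting domino moves into two such processes is the abacus construction for partitions [11]. Our cheap moves form the diffusing-dimer model of Menon, Barma and Dhar [12], whose conserved string we use. We also use comparison of Dirichlet forms [13] and a weak Poincaré inequality [14].

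Section II describes the model and Section III defines and estimates the quantities needed. The result is stated, proved and discussed in Section IV. Section V gives the conclusions.

## II. The model

### A. The ABV Hamiltonian

Each site of a square lattice carries $S_i=1$ (A atom), $-1$ (B atom) or $0$ (vacancy), and

$$
{\cal H}=J\sum_{\langle ij\rangle}S_iS_j+K\sum_{\langle ij\rangle}S_i^2S_j^2+L\sum_{\langle ij\rangle}(S_i^2S_j+S_iS_j^2). \tag{1}
$$

The unit of energy is $J>0$. We write $L^*=L/J$ and $\beta=1/T^*=J/k_BT$. As in Ref. [5], there are $N/2$ A atoms, $N/2-1$ B atoms and one vacancy. We take $L^*\ge0$, since negative values follow by exchanging the names A and B.

To impose one APB we identify sites $(p,q)$ that differ by $(n,-n)$ or by $(0,m)$. Here $n$ is even, $m>4n$ is odd, and $N=nm$. We call $h=p+q$ the *height* and $s=p-q$ the *abscissa*. The height of a bond is that of its midpoint.

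Let $\eta$ be the configuration obtained by filling the vacant site $v$ with a B atom. A state is a pair $(\eta,v)$. Let $\Gamma$ be the set of dual edges crossing the AA and BB bonds of $\eta$, labelled $a$ and $b$ respectively. The two labels are equally numerous because $\eta$ is stoichiometric.

Every dual vertex has even degree in $\Gamma$, so $\Gamma$ is a union of cycles. Each column has odd length and is crossed an odd number of times, so some cycle is not contractible. A cycle with displacement $i(n,-n)+j(0,m)$ has at least $2|i|n$ steps if $j=0$, and at least $m$ steps otherwise. Hence $\Gamma$ has $2n+2k$ edges with $k\ge0$, and for $k<n$ it contains a cycle with displacement $(n,-n)$. We denote by $\Omega_k$ the set of configurations $\eta$ with a given $k$.

East and south steps of this cycle are called *forward*. For $k=0$, $\Gamma$ is a staircase of forward steps. For $k=1$ it is a simple cycle with exactly one backward step. In both cases it locally separates a lower side from an upper side. Forward steps are top or right edges of the unit cells on the lower side, and left or bottom edges of those on the upper side. A site is therefore bordered by three edges of $\Gamma$ only if one of them is backward, and never by four.

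Let $\nu$ be the number of B neighbors of the vacancy, which equals the number of edges of $\Gamma$ around $v$. Up to constants, the three terms of Eq. (1) are $4k-2\nu$, $0$ and $2L^*\nu$. With $g=2|L^*-1|$, the energy above the ground level is

$$
U=\begin{cases}4k+g\nu, & L^*>1,\\ 4k+g(2-\nu), & L^*<1.\end{cases} \tag{2}
$$

In this notation $\epsilon^*=\min\{2g,4+g\}$ for $L^*>1$, and $\epsilon^*=\min\{2g,4-g\}$ for $L^*<1$.

### B. Model dynamics

The vacancy exchanges with its four nearest and four next-nearest neighbors according to the Metropolis rule. We use continuous time measured in Monte Carlo steps (MCS), so each of the eight jumps is attempted at rate $N/8$. The dynamics is reversible for the Gibbs measure $\pi=e^{-\beta U}/Z$. The *energy of a jump* is the larger of the values of $U$ at its two ends.

An exchange with a B atom (*B-jump*) leaves $\eta$ unchanged. An exchange with an A atom (*A-jump*) leaves unchanged the *actual* BB bonds, those not involving $v$. There are $n+k-\nu$ of these, so an A-jump conserves $k-\nu$.

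## III. Details of the calculation

We fix $L^*\ne1$. The positive constants $c,C,c_0,n_0$ depend only on $L^*$, and $c,C$ may change from line to line. The symbol $\asymp$ means equality up to such constants. Throughout we assume

$$
n\ge n_0,\qquad N\le e^{c_0\beta}. \tag{3}
$$

We take $c_0$ small enough that each fixed power of $N$ met below is dominated by the Arrhenius factor it is compared with. The following quantities will be used.

**1. Words.** For $k\le1$, two consecutive steps of $\Gamma$ carry the same letter exactly when they are perpendicular. We can thus number the steps so that horizontal steps are the $b$'s at even positions and the $a$'s at odd positions.

A staircase read from any of its $n$ even positions gives a word of length $2n$, with $n/2$ letters $b$ at even positions and $n/2$ at odd ones. Each such word determines $\eta$ up to translation. If ${\cal W}$ is the set of these words,

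$$
n|\Omega_0|=N|{\cal W}|,\qquad |{\cal W}|=\binom{n}{n/2}^2\asymp\frac{4^n}{n}. \tag{4}
$$

**2. Ground states.** For $L^*>1$, a ground state consists of a word and a vacancy position with $\nu=0$, which we call a *free* site. Each word has between $N/2-2n$ and $N/2$ free sites. We set $M=N$.

For $L^*<1$, the vacancy sits at a corner $bb$, which we write $[bb]$. Deleting this pair leaves a reduced word of length $2n-2$, with $n/2-1$ letters $b$ of each parity. A ground state consists of a reduced word and one of the $2n-2$ positions where $[bb]$ can be inserted. There are $|{\cal W}|/4$ reduced words, and hence $(n/2)|\Omega_0|$ ground states. We set $M=n$, and in this case "word" will mean the reduced word of a ground state.

Brackets $\langle\cdot\rangle$ denote the uniform average over words.

**3. Weight of the excited states.** For $k\ge1$ we have $|\Omega_k|\le N^{Ck}|\Omega_0|$. To see this for $k<n$, suppose the main cycle has $j\le k$ backward steps. It can be chosen in at most $N(4n)^j2^{2n+2j}$ ways, and the remaining edges in at most $(2N)^{2(k-j)}$ ways. For $k\ge n$, $\Gamma$ has at most $4k$ edges in all. Each $\Gamma$ corresponds to at most two configurations, so the claim follows from Eq. (4).

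By Eq. (2), excited states have $U\ge g$ if $k=0$, and $U\ge2k$ otherwise. Condition (3) then gives

$$
\pi(U>0)\le n^{-8},\qquad Z\asymp M|\Omega_0|. \tag{5}
$$

**4. Dirichlet form.** For an observable $f$, let $\nabla f$ be its change in a jump, and define

$$
{\cal D}(f)=\frac1{|\Omega_0|}\sum_{\rm jumps}e^{-\beta(\text{energy of the jump})}(\nabla f)^2 .
$$

The Dirichlet form of the dynamics is

$$
{\cal E}(f)=\frac{N|\Omega_0|}{8Z}\,{\cal D}(f)\asymp\frac NM\,{\cal D}(f). \tag{6}
$$

**5. Width $W$ and relaxation function $\Phi(t)$.** The squared width $W$ of the APB is the variance of the heights of the actual BB bonds. If these heights do not fit in an interval of length $2n$ modulo $m$, which requires $k\ge2$, we put $W=0$. Thus $0\le W\le n^2$. The relaxation function is the equilibrium autocorrelation

$$
\Phi(t)={\rm Cov}\big(W(0),W(t)\big)/{\rm Var}\,W .
$$

In linear response, it describes the decay of a small excess of width.

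**6. Height fluctuations.** For $k=0$, $\Gamma$ is the graph $h=Y(s)$ of a $2n$-periodic function with slopes $\pm1$. For $k\le1$, let $\rho$ be one plus the range of the heights on $\Gamma$.

Given $n$ consecutive letters of a word in ${\cal W}$, the number of completions is a product of two binomial coefficients and is at most $C2^n/n$. By Eq. (4), the law of these letters is at most $C$ times that of fair coin tosses. Let $\omega_r$ be the oscillation of $Y$ within distance $r+6$ of a given abscissa. The maximal inequality for the simple random walk gives the first two of the following bounds, where averages are over ${\cal W}$ and $r\ge1$:

$$
\langle\rho^4\rangle\le Cn^2,\qquad \langle\omega_r^4\rangle\le Cr^2,\qquad \sum_{\eta\in\Omega_1}\rho^2\le Cn^2|\Omega_0|. \tag{7}
$$

For the third, read $\Gamma$ from its backward step, for which there are at most $4N$ choices of position, direction and letter. The other $2n+1$ letters contain prescribed numbers of $b$'s of each parity. Applying the completion bound to each half shows that the sum of $\rho^2$ over these letters is at most $Cn\cdot4^n/n$. Equation (4) then gives the bound.

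Finally, the height along a word is the difference of two independent sums of signs, one for each parity. Each is sampled without replacement from a population of total $0$ or $\pm1$. Such sums, rescaled, converge to Brownian bridges [15], and the $b$'s become uniformly spread along the word. Hence $W/2n$ converges in law to $\int_0^1({\cal B}-\int{\cal B})^2$, with ${\cal B}$ a Brownian bridge. This limit is not constant, so Fatou's lemma and Eq. (5) give

$$
{\rm Var}\,W\ge cn^2. \tag{8}
$$

## IV. Results and Discussion

**Theorem.** *Let $L^*\ge0$, $L^*\ne1$, and set $\epsilon^*=\min\{4|L^*-1|,\,2(L^*+1)\}$. Define*

$$
\tau=\begin{cases}n^2\,e^{\epsilon^*/T^*}, & L^*>1,\\[2pt] (n^2/m)\,e^{\epsilon^*/T^*}, & L^*<1.\end{cases}
$$

*Put $\lambda=\ln n$ if $1/3\le L^*<1$, and $\lambda=1$ otherwise. There are constants $c,C,c_0,n_0$, depending only on $L^*$, such that under condition (3) and for all $t\ge0$,*

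$$
e^{-C\lambda t/\tau}-\frac1n\ \le\ \Phi(t)\ \le\ e^{-ct/\tau}+\frac1n . \tag{9}
$$

*Moreover, every translation-invariant observable $f$ satisfies*

$$
{\rm Cov}\big(f(0),f(t)\big)\le e^{-ct/\tau}\,{\rm Var}f+n^{-4}\|f\|_\infty^2 . \tag{10}
$$

We first describe the paths of the vacancy that change the word. We then show that they relax the boundary within a time $\tau$, and finally that no other path does better.

### A. Paths of the vacancy

We begin with the jumps of zero energy. They connect all vacancy positions belonging to one word.

For $L^*>1$, take a B site on the lower side of $\Gamma$. The step $(-1,-1)$ leads to a free B site, and on the upper side the step $(1,1)$ does the same. Repeating such steps, the vacancy leaves the band of heights occupied by $\Gamma$. The rest of the torus is a single perfectly ordered strip, whose B sites are connected by diagonal jumps.

For $L^*<1$, the shift $[bb]b\leftrightarrow b[bb]$ is a B-jump between two adjacent corners. The shift $[bb]a\leftrightarrow a[bb]$ is a nearest-neighbor A-jump from corner to corner. Both keep $k=0$ and $\nu=2$.

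The word itself changes through the moves of Table I.

| Move | Change of the word | Cost, $L^*>1$ | Cost, $L^*<1$ |
|---|---|---|---|
| fast | $aab\leftrightarrow baa$ | $g$ | $g$ |
| slow | $abb\leftrightarrow bba$ | $2g$ | $\min\{2g,4-g\}$ |
| composite | $baabaaa\leftrightarrow aaabaab$ | $4+g$ | not used |

TABLE I. Each move is realized by at most nine jumps between two ground states, with $U$ never exceeding the cost shown.

```
(a)                       (b)                 (c)
.  .  B  A  B  A  B       .  B  A  B  A       .  .  B  A  B
B  A  B8 A9 A  B  A       A  B0 B1 A  B       B  A  B0 B  A
A  B7 A  B4 B3 A  B       B  A  A2 B3 A       A  B1 A  A  B
B  A  B6 A5 A  B2 A       A  B  A  B  .       B  A  B2 B3 A
A  B  A  B0 A1 A  B                           A  B  A  B  .
B  A  B  A  B  .  .
```

FIG. 1. The initial configuration $\eta$ around the letters (a) $baabaaa$, (b) $[bb]aab$ and (c) $[bb]abb$. The vacancy starts at site 0 and visits the numbered sites in order. Dotted sites play no role. If the first step of $\Gamma$ points south, the mirror image is used.

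*Case $L^*>1$.* The three steps of a fast or slow move border a domino formed by one A and one B. Exchanging these two sites carries $\Gamma$ across the domino and performs the move. Both before and after the exchange, the B site has $\nu=1$ for the fast move and $\nu=2$ for the slow move. The vacancy enters from a free site, makes the exchange and leaves to a free site. This gives the costs $g$ and $2g$.

The composite move is shown in Fig. 1(a). At sites $0,\dots,9$ one reads

$$
\nu=0,1,0,1,1,1,1,0,1,0,\qquad k=0,1,1,1,1,1,1,1,1,0 .
$$

Its cost is therefore $4+g$. The vacancy creates an extra BB bond, carries the boundary past a second one, and removes a third. It never has two B neighbors.

*Case $L^*<1$.* In Fig. 1(b), $[bb]aab$ becomes $baa[bb]$, with $k=0$ and $\nu=2,1,1,2$. This is the fast move, and its intermediate states lie $2(1-L^*)=g$ above the initial one.

Exchanging A and B amounts to $L^*\to-L^*$. Applied to the atoms of Fig. 1(b), it turns the same three jumps into a slow move, with intermediate energy $2(1+L^*)=4-g$.

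Alternatively, in Fig. 1(c), $[bb]abb$ becomes $bba[bb]$, with $k=0$ and $\nu=2,0,1,2$. This slow move costs $2g$. Table I is now established.

### B. Upper bound on the relaxation time

Let $f$ be translation invariant. For each word, let $\varphi$ be the mean of $f$ over the ground-state vacancy positions, and let $\Delta$ be the maximum of $(f-\varphi)^2$ over those positions. Any two positions are joined by at most $N$ jumps of zero energy that preserve the word. The Cauchy-Schwarz inequality gives

$$
\langle\Delta\rangle\le CN\,{\cal D}(f). \tag{11}
$$

Here we used that the word average of a sum over jumps is at most $C/|\Omega_0|$ times the corresponding sum over all configurations. This follows from the counts in items 1 and 2.

For each type of move, let $G(\varphi)$ be the word average of the sum of $[\varphi(w')-\varphi(w)]^2$ over the moves $w\to w'$ of that type. Subscripts f, s and c refer to fast, slow and composite moves. Each term is bounded by

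$$3\Delta(w)+3\Delta(w')+27\sum(\nabla f)^2,$$

where the sum runs over the jumps realizing the move. A word admits at most $Cn$ moves, and each jump belongs to a bounded number of the sequences above. For moves of cost $u$ we obtain

$$
G(\varphi)\le C\,(e^{\beta u}+nN)\,{\cal D}(f). \tag{12}
$$

We now use the spectral gap of the symmetric exclusion process [13]. For the uniform measure on binary sequences $\xi$ of length $\ell$ with a fixed number of ones, every function $\chi$ satisfies

$$
{\rm Var}\,\chi\le C\ell^2\sum_{i=1}^{\ell-1}\Big\langle[\chi(\xi^{i,i+1})-\chi(\xi)]^2\Big\rangle, \tag{13}
$$

where $\xi^{i,i+1}$ has entries $i$ and $i+1$ exchanged. Fast and slow moves together comprise all exchanges of letters at distance two. The even and odd subwords are independent, so

$$
{\rm Var}\,\varphi\le Cn^2\,[G_{\rm f}(\varphi)+G_{\rm s}(\varphi)]. \tag{14}
$$

For $L^*\le3$ both costs are at most $\epsilon^*$. Equations (12) and (14) then give ${\rm Var}\,\varphi\le Cn^2e^{\beta\epsilon^*}{\cal D}(f)$.

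For $L^*>3$ the slow moves must be replaced by composite ones. We claim that

$$
G_{\rm s}(\varphi)\le C\,G_{\rm c}(\varphi)+Cn^3G_{\rm f}(\varphi)+Cne^{-cn}\|f\|_\infty^2 . \tag{15}
$$

To prove this, number the $n$ letters $b$ cyclically from one chosen at random, and let $o_i$ be the direction of the $i$th. The number of $a$'s between the $i$th and the next is $2d_i$ if $o_i\ne o_{i+1}$, and $2d_i+1$ otherwise. The integers $d_i\ge0$ add up to $D(o)$, which is half the number of indices with $o_i\ne o_{i+1}$. The pair $(o,d)$ is uniformly distributed.

A fast move preserves $o$ and transfers one unit between neighboring $d_i$'s. For fixed $o$, write the $D$ units and the $n-1$ separators between them as a binary sequence. Its adjacent transpositions are fast moves. If $\bar\varphi(o)$ is the mean of $\varphi$ over $d$, Eq. (13) gives

$$
V\equiv\langle(\varphi-\bar\varphi)^2\rangle\le Cn^2G_{\rm f}(\varphi).
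$$

The triangle inequality gives

$$
G_{\rm s}(\varphi)\le3G_{\rm s}(\bar\varphi)+CnV,\qquad G_{\rm c}(\bar\varphi)\le3G_{\rm c}(\varphi)+CnV .
$$

It remains to compare $G_{\rm s}(\bar\varphi)$ with $G_{\rm c}(\bar\varphi)$. Slow and composite moves act on $o$ in the same way: they exchange two unequal neighbors $o_i,o_{i+1}$. For given $(o,d)$, at most two slow moves exchange a given pair. A composite move does so whenever $d_i=1$ and $d_{i+1}\ge2$. Given $o$, this event has probability

$$
\binom{D+n-5}{n-2}\Big/\binom{D+n-1}{n-1}=\frac{D(D-1)(D-2)(n-1)}{(D+n-1)(D+n-2)(D+n-3)(D+n-4)} .
$$

This is bounded below by a positive constant when $\delta n\le D\le n/2$, for any fixed $\delta>0$.

The number of pairs $(o,d)$ with $D<\delta n$ is at most $2\sum_{D<\delta n}\binom n{2D}\binom{n+D}D$. For a small absolute constant $\delta$ this is less than $2^n$. By Eq. (4), such pairs have probability at most $e^{-cn}$. Hence

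$$G_{\rm s}(\bar\varphi)\le CG_{\rm c}(\bar\varphi)+Cne^{-cn}\|f\|_\infty^2,$$

and Eq. (15) follows.

The factor $n^3$ in Eq. (15) is harmless, because the fast move costs $\epsilon^*-4$ when $L^*>3$.

In every case, then, Eqs. (5), (11), (12), (14) and (15) give

$$
{\rm Var}f\le C\big(\langle\Delta\rangle+{\rm Var}\,\varphi\big)+4n^{-8}\|f\|_\infty^2\le Cn^2e^{\beta\epsilon^*}{\cal D}(f)+n^{-4}\|f\|_\infty^2 .
$$

Since $\tau=(M/N)n^2e^{\beta\epsilon^*}$, Eq. (6) turns this into

$$
{\rm Var}f\le C\tau\,{\cal E}(f)+n^{-4}\|f\|_\infty^2 . \tag{16}
$$

Let $f_t$ be the expected value of $f$ at time $t$, as a function of the initial state. It is translation invariant and bounded by $\|f\|_\infty$, and $\frac{d}{dt}{\rm Var}f_t=-2{\cal E}(f_t)$. By reversibility, ${\rm Cov}(f(0),f(t))={\rm Var}f_{t/2}$. Applying Eq. (16) to $f_t$ and integrating proves Eq. (10). Taking $f=W$ and using Eq. (8) proves the upper bound in Eq. (9).

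### C. Lower bound on the relaxation time

We construct an observable $F$, equal to $W$ on the ground states, such that

$$
|F|\le Cn^2,\qquad {\cal D}(F)\le C\lambda\,e^{-\beta\epsilon^*}. \tag{17}
$$

It has the form

$$
F=\frac{\int h^2\,d\mu}{\int d\mu}-\left(\frac{\int h\,d\mu}{\int d\mu}\right)^2,
$$

where $\mu$ is a signed measure on heights. Its mass is fixed and at least $n-2$, its total variation is $O(n)$, and its support lies within the range of $\Gamma$.

Moving a bounded mass by a distance $y$ changes $F$ by at most $C\rho y/n$. In particular, a *local* change of $\mu$, meaning a bounded mass moved by a bounded distance, gives

$$
|\nabla F|\le C\rho/n. \tag{18}
$$

We need one observation about A-jumps between states with $k\le1$. Edges of $\Gamma$ that do not border the two exchanged sites keep their orientation. Suppose that no backward step borders these sites, before or after the jump. Then $k$ and $\nu$ are unchanged, and the A site is bordered by at most two edges of $\Gamma$. That site has $4-\nu$ such edges for a diagonal jump, and $3-\nu$ for a nearest-neighbor jump. So $\nu=0$ is impossible, and $\nu=1$ forces a nearest-neighbor jump across three consecutive steps $aab$ or $baa$. Therefore:

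(∗) *Such a jump either has $\nu=2$ or is a fast move. A fast move displaces one BB bond of $\eta$ by $\pm(1,-1)$ and preserves its height.*

**Case $L^*>1$.** For $k\le1$, let $\mu$ have a unit mass at the height of each BB bond of $\eta$. If there is a backward step, add a mass $-1$ at its height. The total mass is $n$. For $k\ge2$, put $F=0$.

Only A-jumps can change $F$, and one end must have $k\le1$. There are three classes.

1. *Jumps with an end where $k\ge2$, or where $k=1$ and $\nu\ge2$.* Since $k-\nu$ is conserved, their energy is at least $\min\{8+g,4+2g\}=\epsilon^*+4$. There are at most $N^C|\Omega_0|$ of them. They contribute at most $e^{-\beta\epsilon^*}$ to ${\cal D}(F)$.

2. *Other jumps with no backward step bordering the two sites.* By (∗), they change $F$ only if $\nu=2$, and then $k=0$. There are at most $Cn$ such jumps per configuration, each of energy $2g$, and $\mu$ changes locally. By Eqs. (7) and (18) they contribute at most $Ce^{-2\beta g}$.

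3. *Other jumps with a backward step bordering one of the sites.* There is a bounded number of these per element of $\Omega_1$.

   Suppose first that $\nu=0$ at both ends. No BB bond changes. The jump is to a nearest neighbor, since no site has four edges in $\Gamma$. It replaces three sides of the A site by three sides of the vacant one, as in (east, south, west) $\leftrightarrow$ (west, south, east). The backward step is carried past one east and one south step, so it keeps its height, and $F$ is unchanged.

   Otherwise the energy is $4+g$, and $\mu$ changes locally. Indeed, an extra BB bond appears or disappears only together with a nearby backward step. By Eqs. (7) and (18), the contribution is at most $Ce^{-\beta(4+g)}$.

Adding the three classes proves Eq. (17).

**Case $L^*<1$.** For $k=0$, we first assign a height $\psi$ to the vacancy. If $\nu\ge1$, $\psi$ is the common height of the BB bonds of $\eta$ at $v$. If $\nu=0$, let $r=|h-Y(s)|$, minimized over the periodic images of $v$. Then $\psi$ is the mean of $Y$ over the abscissas within $\min\{r,n\}$ of $s$.

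Let $\mu$ have a unit mass at each BB bond of $\eta$ and a mass $-2$ at $\psi$. For $(k,\nu)=(1,3)$, let $\mu$ have a unit mass at each actual BB bond. In both cases the total mass is $n-2$. For $(k,\nu)=(0,2)$, $\mu$ also reduces to the actual BB bonds. On all remaining states put $F=0$.

There are four classes of jumps.

1. *Jumps to one of the remaining states.* These states have $U\ge4$, whereas $\epsilon^*\le8/3$. At most $N^C|\Omega_0|$ such jumps change $F$, so they contribute at most $e^{-\beta\epsilon^*}$.

2. *Jumps with $k=0$ and $\nu\ge1$ at both ends.* These preserve $\mu$. For an A-jump, this follows from (∗) and the conservation of the actual BB bonds.

   A B-jump preserves $\eta$, and it also preserves $\psi$. Nearest-neighbor B sites share a BB bond. Diagonal ones lie on the same side of $\Gamma$ and differ by $\pm(1,-1)$, because otherwise one of them would be free.

3. *Jumps between $(k,\nu)=(1,3)$ and either $(1,3)$ or $(0,2)$.* The vacancy then borders the backward step, so there is a bounded number of them per element of $\Omega_1$. Their energy is $4-g$ and $\mu$ changes locally. They contribute at most $Ce^{-\beta(4-g)}$.

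4. *B-jumps with $k=0$ and $\nu=0$ at one or both ends.* Their energy is $2g$, and they change $s$ and $r$ by at most 4. Hence $|\nabla\psi|\le C\omega_r/r$, and $\nabla\psi=0$ for $r>n+4$. There are $2n$ abscissas, and at most two sites for each pair $(s,r)$. By Eq. (7) and the Cauchy-Schwarz inequality, the contribution is at most

$$
Ce^{-2\beta g}\,n\sum_{r=1}^{n+4}\frac{\langle\rho^2\omega_r^2\rangle}{n^2r^2}\le Ce^{-2\beta g}\ln n .
$$

For $L^*<1/3$ we have $2g>\epsilon^*$, and condition (3) absorbs the logarithm. This proves Eq. (17).

To finish, Eqs. (5) and (17) show that $F-W$ has $L^2(\pi)$ norm at most $Cn^{-2}$. By Eq. (8), ${\rm Var}F\ge cn^2$, and the normalized autocorrelations of $F$ and $W$ differ by at most $1/n$.

By reversibility, the normalized autocorrelation of $F$ is a mixture of decaying exponentials. Their mean rate is

$$
\frac{{\cal E}(F)}{{\rm Var}F}\le C\,\frac NM\,\frac{\lambda e^{-\beta\epsilon^*}}{n^2}=\frac{C\lambda}{\tau}.
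$$

Jensen's inequality gives the lower bound in Eq. (9). The theorem is proved. ∎

### D. Growth law

Let $t_{1/2}$ be the time at which $\Phi$ falls to $1/2$. Equation (9) gives $c\tau/\lambda\le t_{1/2}\le C\tau$. At fixed size, $T^*\ln t_{1/2}\to\epsilon^*$ as $T^*\to0$.

The length of the boundary is proportional to $n$, and its distance from its periodic image is proportional to $m$. Taking both of order $R$ gives Table II.

| Asymmetry | $t_{1/2}\,e^{-\epsilon^*/T^*}$ is of order | $x$ | $\epsilon^*$ |
|---|---|---|---|
| $0\le L^*<1/3$ | $R$ | $1$ | $2(1+L^*)$ |
| $1/3\le L^*<1$ | between $R/\ln R$ and $R$ | $1$ | $4(1-L^*)$ |
| $1<L^*\le3$ | $R^2$ | $1/2$ | $4(L^*-1)$ |
| $L^*>3$ | $R^2$ | $1/2$ | $2(L^*+1)$ |

TABLE II. Relaxation time in MCS. The exponent is defined by $t_{1/2}\sim R^{1/x}$.

The third row contains the values $L^*=2$ and $3$ simulated in Ref. [5], and confirms the exponent and barrier reported there. Those simulations stop exactly where the mechanism changes. For $L^*>3$, the formula $4(L^*-1)$ overestimates the relaxation time by a factor of order $e^{2(L^*-3)/T^*}$. At $L^*=5$, for example, the activation energy is 12 and not 16.

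The first two rows agree with the approach to $x=1$ seen in symmetric alloys [3,4]. The factor $1/m$ in $\tau$ is the quantitative form of the explanation given in Ref. [3]: a vacancy bound to the boundary spends all its attempts there.

## V. Summary and Conclusions

For the ABV alloy with one vacancy, we have determined how the relaxation time of a diagonal APB depends on size, temperature and asymmetry. The Allen-Cahn exponent holds for $|L^*|>1$, and $x=1$ holds for $|L^*|<1$. The activation energy is $\min\{4||L^*|-1|,\,2(|L^*|+1)\}$.

This energy is not simply the cost of bringing the vacancy to the boundary. It is the lowest cost of changing the heights of the BB bonds. That can be done either by moving the vacancy between a corner and the bulk or by creating a temporary defect, and the cheaper route changes at $|L^*|=1/3$ and $|L^*|=3$.

The theorem concerns equilibrium relaxation of one diagonal boundary, in systems with $N\le e^{c_0/T^*}$. Identifying its exponent with that of a full quench relies on the usual dynamical scaling hypothesis, which we have not proved. The point $|L^*|=1$ is not covered, and a factor $\ln n$ separates the two bounds for $1/3\le|L^*|<1$. The predicted change of slope of $\epsilon^*$ at $|L^*|=3$ can be tested by extending the simulations of Ref. [5] to larger asymmetry.
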